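\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Manz}{M\^{a}nz\u{a}\c{t}eanu}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Counting rational curves on cubic hypersurfaces]{Counting rational curves
on cubic hypersurfaces by linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \Manz's asymptotic formula for the number of rational
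curves of degree $d$ through two points of a smooth cubic hypersurface over a
finite field. The minor arcs are handled by Katz's bound for exponential sums and
two dimension estimates, each obtained by cutting a cone with an explicit linear
subspace. The proof works in nine or more variables, applies to every pair of
points, and gives a smaller error term. We also show that the singular series,
which is missing from the original statement, cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k=\Fq$ have characteristic greater than $3$, and let
$X\subset\mathbb{P}^{n-1}_k$ be the smooth hypersurface cut out by a cubic form
$F\in k[x_1,\dots,x_n]$. Choose points $a,b\in X(k)$, with representatives
$\bv a,\bv b\in k^n$. For $d\geq1$, we study the number $N_{a,b}(d)$ of solutions
of $F(\bv f)=0$ of the shape
\[
\bv f=\bv a+\bv f_1t+\dots+\bv f_{d-1}t^{d-1}+\bv b\,t^d,\qquad \bv f_i\in k^n.
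\]
The solutions with coprime coordinates are rational curves of degree $d$ on $X$
that pass through $a$ at $t=0$ and through $b$ at $t=\infty$. There are $n(d-1)$
unknowns and $3d-1$ equations, so the expected dimension of the solution set is
\[
\hat\mu=n(d-1)-(3d-1).
\]

\Manz\ \cite[Theorem 1.1]{Man} gave an asymptotic formula for $N_{a,b}(d)$ when
$n\geq10$ and $a,b$ do not both lie on the Hessian of $X$. The error term is
$O(\mathcal E)$, where
\begin{equation}\label{eq:E}
\mathcal E=q^{\frac{5(d+2)n}{6}-\frac{5d+16}{3}}
+q^{\frac{(5d+8)n}{6}-\frac{3d}{2}-\frac{14}{3}}
+q^{\frac{3(d+5)(n-1)}{4}},
\end{equation}
and the implied constant may depend on $d$ and $X$. Her argument builds on the
work of Heath-Brown \cite{HB} and Browning--Vishe \cite{BV}. It uses Poisson
summation, a Kloosterman refinement, oscillatory integrals, averages of complete
sums to cube-full moduli, and a count of points on the dual variety. We shall need
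none of these.

Write $\varpi$ for a monic irreducible polynomial in $k[t]$, put
$|\varpi|=q^{\deg\varpi}$, and define the \emph{singular series}
\[
\fS=\prod_{\varpi\neq t}\sigma_\varpi,\qquad
\sigma_\varpi=\frac{(|\varpi|-1)\,\#X(\mathbb F_{|\varpi|})}{|\varpi|^{n-1}-|\varpi|^2}.
\]

\begin{theorem}\label{thm:main}
Let $n\geq9$ and $d\geq1$. For every smooth cubic hypersurface
$X\subset\mathbb P^{n-1}_k$ and all $a,b\in X(k)$, we have
\[
N_{a,b}(d)=\fS\,q^{\hat\mu}+O\bigl(q^{(\frac{3n}{4}-1)d-1}\bigr)
\qquad\text{and}\qquad \fS=1+O\bigl(q^{2-\frac n2}\bigr).
\]
The implied constants depend only on $n$ and $d$.
\end{theorem}

Our error term is smaller than the last term of \eqref{eq:E}. Thus
Theorem~\ref{thm:main} contains the main theorem of \cite{Man}, subject to one
correction to the statement of the latter. The main term computed in
\cite[\S4]{Man} is $\fS q^{\hat\mu}$ in our notation, but the theorem is printed as
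\begin{equation}\label{eq:printed}
N_{a,b}(d)=q^{\hat\mu}+O(\mathcal E).
\end{equation}
If the implied constant may depend on $q$ as well as $d$, the two versions are
equivalent, and both are trivial. The intended constant is independent of $q$
(see \cite[\S2]{Man}). In that sense, Theorem~\ref{thm:main} gives
\eqref{eq:printed} whenever $q^{\hat\mu+2-n/2}\leq\mathcal E$, and it gives
$N_{a,b}(d)=\fS q^{\hat\mu}+O(\mathcal E)$ in all cases. The factor $\fS$ cannot be
dropped in general: Remark~\ref{rem:fermat} shows that \eqref{eq:printed} is false
for the Fermat cubic in ten variables when $d\geq184$.

The applications in \cite{Man} use only the relation
$N_{a,b}(d)\sim q^{\hat\mu}$ as $q\to\infty$, which is not affected by the
correction. It is obtained there for $d\geq19(n-1)/(n-9)$, and we get a wider range.

\begin{corollary}
Let $n\geq9$ and $d>4(n-2)/(n-8)$. Then $N_{a,b}(d)\sim q^{\hat\mu}$ as
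$q\to\infty$. The affine variety whose $k$-points are counted by $N_{a,b}(d)$ is
geometrically irreducible of dimension $\hat\mu$.
\end{corollary}

Indeed, the condition on $d$ says that $(\frac{3n}4-1)d-1<\hat\mu$. Every geometric
component of the variety has dimension at least $\hat\mu$, so the second claim
follows from the first and the Lang--Weil estimate \cite{LW}, applied over
extensions of $k$ over which all components are defined. This use of point counts
follows \cite{BV2,Man}. For spaces of curves without prescribed points, dimension
and irreducibility are known in fewer variables; see Glas \cite{Gla} and
Kitagawa \cite{Kit}.

Our proof takes place in a framework due to Pugin \cite{Pug} and Sawin \cite{Saw}.
Each sum $S(\alpha)$ in the circle method is viewed as a complete exponential sum
over $k$, which Katz \cite{Katz} bounds in terms of the dimension $s(\alpha)$ of a
singular locus. The closest earlier work is that of Hase-Liu. In \cite{HL2} he
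bounds $s(\alpha)$ for arbitrary smooth hypersurfaces by a weighted degeneration.
For cubics this gives an asymptotic formula when $n\geq13$ and $q$ is large.
Lemma~\ref{lem:pointwise} is essentially the cubic case of his bound on the minor
arcs, with a different and shorter proof. In \cite{HL3} he treats Waring's problem
by counting the $\alpha$ according to the size of $s(\alpha)$, a strategy that he
reports was found independently by Sawin. That count rests on tangent space
calculations which are special to diagonal forms.

The new ingredient here is Lemma~\ref{lem:average}, which makes such a count for
any non-singular cubic form. The $\alpha$ with $s(\alpha)>ne$ form a closed cone, so
the codimension of this set can be bounded by testing a single linear subspace. We
take a span of evaluation maps, on which $s(\alpha)$ is estimated by interpolation.
This gives codimension greater than $2e$, and lowers the number of variables from
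$13$ to $9$. Since our constants depend on $d$, we make no claim about the limit
$d\to\infty$ with $q$ fixed, which is the subject of \cite{BV,HL2,HL3}.

\section{Preliminaries}

From now on $n\geq9$, and implied constants depend at most on $n$ and $d$ unless
otherwise indicated. Theorem~\ref{thm:main} for $d=1$ is immediate from its
assertion about $\fS$, so we take $d\geq2$. Fix a non-trivial additive character
$\psi$ of $k$. All dimensions of varieties are taken over $\bar k$. By smoothness
and Euler's identity,
\begin{equation}\label{eq:smooth}
\nabla F(\bv x)\neq\bv 0\qquad\text{for all non-zero }\bv x\in\bar k^n.
\end{equation}

Our only deep input is the following estimate. It is due to Deligne
\cite[Th\'eor\`eme 8.4]{Del} when $s=0$ and to Katz \cite[Theorem 4]{Katz} in
general; see also \cite[Theorem 7]{HL2}. It is trivial when $s=N$.

\begin{lemma}\label{lem:katz}
Let $P\in k[x_1,\dots,x_N]$ have degree at most $3$ and cubic part $P_3$. If the
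affine variety $\nabla P_3=\bv 0$ has dimension $s$, then
\[
\Bigl|\sum_{\bv x\in k^N}\psi(P(\bv x))\Bigr|\ll_N q^{(N+s)/2}.
\]
\end{lemma}

We also use three standard facts from algebraic geometry.
\begin{enumerate}
\item[(A)] If $Y$ is a non-empty closed cone in a vector space over $\bar k$ and
$L$ is a linear subspace, then $\dim Y\leq\dim(Y\cap L)+\codim L$. This is the
affine dimension theorem, since every component of $Y$ meets $L$ at the origin.
\item[(B)] For a proper morphism, the points of the base whose fibre has dimension
at least $j$ form a closed set \cite[13.1.5]{EGA}.
\item[(C)] A closed subset of $\mathbb A^N$ of dimension $\delta$ has $O(q^\delta)$
points in $k^N$, with a constant depending only on $N$ and on the number and degrees
of its equations. This follows from B\'ezout's theorem and \cite[Lemma 1]{LW}.
\end{enumerate}

Let $R_j$ be the space of forms of degree $j$ in $k[u,v]$, and let $W$ be the dual
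of $R_{3d-2}$, so that $\dim W=3d-1$. A bar denotes extension of scalars to
$\bar k$. We say that a form $r$ \emph{annihilates} $\alpha\in W$ if $\alpha$
vanishes on all multiples of $r$ in $R_{3d-2}$. A non-zero annihilator plays the
role of a denominator of $\alpha$. The next lemma is the analogue of the basic facts
on rational approximation; compare \cite[Lemmas 12 and 13]{HL1}. It holds over both
$k$ and $\bar k$.

\begin{lemma}\label{lem:ann}
Let $\alpha\in W$.
\begin{enumerate}
\item[(i)] Some non-zero form of degree at most $3d/2$ annihilates $\alpha$.
\item[(ii)] Let $r$ be a non-zero annihilator of least degree. If $c$ is a non-zero
annihilator with $\deg\lcm(r,c)\leq3d-1$, then $r\mid c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a form of degree $m$, annihilating $\alpha$ means $3d-1-m$ linear conditions on
$m+1$ coefficients. Taking $m=\lfloor3d/2\rfloor$ gives (i).

For a non-zero form $h$ of degree at most $3d-1$, the multiples of $h$ form a
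subspace $V_h\subset R_{3d-2}$ of codimension $\deg h$. Since
$V_r\cap V_c=V_{\lcm(r,c)}$, the subspace $V_r+V_c$ has codimension
$\deg\gcd(r,c)$, and so equals $V_{\gcd(r,c)}$. Hence $\gcd(r,c)$ annihilates
$\alpha$, and (ii) follows from the minimality of $r$.
\end{proof}

\section{The circle method over function fields}

After homogenising with $t=u/v$, the vectors $\bv f$ under consideration are
\[
\bv f=\bv a\,v^d+uv\,\bv g+\bv b\,u^d,\qquad \bv g\in R_{d-2}^n.
\]
As $F(\bv a)=F(\bv b)=0$, we may write $F(\bv f)=uv\,G(\bv g)$ with
$G(\bv g)\in R_{3d-2}$. Orthogonality of characters gives
\[
N_{a,b}(d)=q^{1-3d}\sum_{\alpha\in W}S(\alpha),\qquad
S(\alpha)=\sum_{\bv g\in R_{d-2}^n}\psi\bigl(\alpha(G(\bv g))\bigr).
\]
Call $\alpha$ \emph{major} if it has a non-zero annihilator of degree less than
$d$, and \emph{minor} otherwise. Annihilation is a linear condition, so it does not
matter whether the annihilator is sought over $k$ or $\bar k$. We write
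\begin{equation}\label{eq:split}
N_{a,b}(d)=M(d)+E(d),
\end{equation}
where $M(d)$ and $E(d)$ are the contributions of the major and minor $\alpha$.

The phase $\alpha(G(\bv g))$ is a polynomial in the $n(d-1)$ coefficients of
$\bv g$, with cubic part $\alpha(u^2v^2F(\bv g))$. The gradient of this cubic part
vanishes on the cone
\[
\Sigma_\alpha=\bigl\{\bv g\in\bar R_{d-2}^n:\
\alpha\bigl(u^2v^2h\,\partial_iF(\bv g)\bigr)=0
\text{ for all }h\in\bar R_{d-2},\ 1\leq i\leq n\bigr\}.
\]
This makes sense for every $\alpha\in\bar W$, and we put
$s(\alpha)=\dim\Sigma_\alpha$. For $\alpha\in W$, Lemma~\ref{lem:katz} yields
\begin{equation}\label{eq:S}
|S(\alpha)|\ll q^{(n(d-1)+s(\alpha))/2}.
\end{equation}

\subsection{Individual exponential sums}

We first bound $s(\alpha)$ on the minor arcs. The idea is to make $\bv g$ divisible
by a form that cancels enough of the denominator of $\alpha$.

\begin{lemma}\label{lem:pointwise}
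If $\alpha$ is minor, then $s(\alpha)\leq n(\lfloor d/2\rfloor+1)$.
\end{lemma}

\begin{proof}
Work over $\bar k$, and let $r$ be a non-zero annihilator of least degree. Then
$d\leq\deg r\leq3d/2$, by Lemma~\ref{lem:ann}(i). For a non-zero form $w$, put
\[
r_w=r/\gcd(r,u^2v^2w^2).
\]
Start with $w=1$, for which $\deg r_w\geq d-4$. As long as $\deg r_w\geq d$,
multiply $w$ by a linear factor of $r_w$. Each step lowers $\deg r_w$ by $1$ or $2$,
so we end with
\[
\deg w\leq d/2+1,\qquad d-4\leq\deg r_w\leq d-1.
\]

Let $L\subset\bar R_{d-2}^n$ be the subspace of vectors divisible by $w$, which has
codimension at most $n\deg w$. Suppose that $\bv g=w\bv y$ is a non-zero element of
$\Sigma_\alpha\cap L$. Then each of the forms
\[
c_i=u^2v^2w^2\,\partial_iF(\bv y)\in\bar R_{2d}
\]
annihilates $\alpha$. If $c_i\neq0$, then $\lcm(r,c_i)$ divides $r_wc_i$, which has
degree at most $3d-1$. Lemma~\ref{lem:ann}(ii) therefore shows that $r\mid c_i$ for
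every $i$, whence $r_w\mid\nabla F(\bv y)$.

By \eqref{eq:smooth}, at each point of $\mathbb P^1$ the order of vanishing of the
vector $\nabla F(\bv y)$ is exactly twice that of $\bv y$. Factor
$r_w=\prod\ell^{m_\ell}$ into powers of non-proportional linear forms. It follows
that $\bv y$ is divisible by $z=\prod\ell^{\lceil m_\ell/2\rceil}$, and
$\deg z\geq d/2-2$. Thus $\Sigma_\alpha\cap L$ consists of multiples of the fixed
form $wz$, and (A) gives
\begin{align*}
s(\alpha)&\leq n\deg w+n\max\{0,\ d-1-\deg w-\deg z\}\\
&=n\max\{\deg w,\ d-1-\deg z\}.
\end{align*}
Both entries of the last maximum are integers not exceeding $d/2+1$.
\end{proof}

\subsection{Exponential sums on average}

We next show that large values of $s(\alpha)$ are rare.

\begin{lemma}\label{lem:average}
For every integer $e\geq0$, we have
\[
\#\{\alpha\in W: s(\alpha)>ne\}\ll q^{3d-2-2e}.
\]
\end{lemma}

\begin{proof}
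Put $D=d-1$, the dimension of $R_{d-2}$. Since $s(\alpha)\leq nD$, we may assume
that $e<D$. Let
\[
B=\{\alpha\in\bar W:s(\alpha)>ne\}.
\]
Applying (B) to the family of projective varieties $\mathbb P(\Sigma_\alpha)$ shows
that $B$ is closed. This family is defined over $\mathbb Z$ once the coefficients of
$F$ are treated as further parameters, so the number and degrees of the equations
of $B$ are bounded in terms of $n$ and $d$. Also $B$ is a cone containing $0$. By
(C), it suffices to prove that $B$ has codimension at least $2e+1$ in $\bar W$.

Choose distinct $t_1,\dots,t_{D+e}\in\bar k^\times$, and abbreviate $h(t_j,1)$ to
$h(t_j)$. The evaluation maps $\ev_j:h\mapsto h(t_j)$ on $\bar R_{3d-2}$ are
linearly independent. Let $\Lambda\subset\bar W$ be their span, and consider
$\alpha=\sum_{j\in I}\lambda_j\ev_j$ with every $\lambda_j\neq0$. We claim that
\begin{equation}\label{eq:claim}
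s(\alpha)\leq n\,\bigl|\#I-D\bigr|.
\end{equation}

To see this, choose $J\subset I$ with $\#J=\min\{\#I,D\}$. Let $L$ be the subspace
of those $\bv g\in\bar R_{d-2}^n$ which vanish at $t_j$ for all $j\in I\setminus J$.
Its codimension is at most $n\max\{0,\#I-D\}$. Any $\bv g\in\Sigma_\alpha\cap L$
satisfies
\[
\sum_{j\in J}\lambda_jt_j^2\,h(t_j)\,\nabla F(\bv g(t_j))=\bv 0
\qquad\text{for all }h\in\bar R_{d-2}.
\]
As $\#J\leq D$, the values $h(t_j)$ for $j\in J$ can be prescribed freely. Hence
$\nabla F(\bv g(t_j))=\bv 0$ for $j\in J$, and so $\bv g(t_j)=\bv 0$ by
\eqref{eq:smooth}. Thus $\bv g$ vanishes at $t_j$ for every $j\in I$, which gives
$\dim(\Sigma_\alpha\cap L)\leq n\max\{0,D-\#I\}$. Now \eqref{eq:claim} follows
from (A).

Since $\#I\leq D+e$, the bound \eqref{eq:claim} shows that $\alpha$ can lie in $B$
only if $\#I\leq D-e-1$. So $B\cap\Lambda$ is contained in a finite union of
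coordinate subspaces of dimension $D-e-1$. A second application of (A) gives
\[
\codim B\geq\dim\Lambda-\dim(B\cap\Lambda)\geq(D+e)-(D-e-1)=2e+1.\qedhere
\]
\end{proof}

\section{The main term}

The evaluation of $M(d)$ follows standard lines; compare \cite[\S4]{Man} and
\cite[\S3]{Saw}. For monic $r\in k[t]$, put $|r|=q^{\deg r}$ and
\[
\nu(r)=|r|^{1-n}\,\#\{\bv x\in(k[t]/r)^n:F(\bv x)=0\}.
\]
This function is multiplicative. Let $A$ be the multiplicative function with
$A(\varpi^e)=\nu(\varpi^e)-\nu(\varpi^{e-1})$, so that
$\nu(r)=\sum_{r'\mid r}A(r')$.

\begin{lemma}\label{lem:major}
We have
\[
M(d)=q^{\hat\mu}\sum_{\substack{\deg r<d\\ t\nmid r}}A(r),
\]
where the sum is over monic $r\in k[t]$.
\end{lemma}

\begin{proof}
We consider non-zero forms over $k$ up to scalars. By Lemma~\ref{lem:ann}(ii), a
major $\alpha$ has a unique annihilator $r_\alpha$ of least degree, and a form $r$
of degree less than $d$ annihilates $\alpha$ if and only if $r_\alpha\mid r$. Put
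\[
T(r)=q^{-n(d-1)}\sum_{r_\alpha=r}S(\alpha),
\qquad\text{so that}\qquad M(d)=q^{\hat\mu}\sum_{\deg r<d}T(r).
\]
Fix $r$ with $\deg r<d$. The $\alpha$ annihilated by $r$ form the dual of
$R_{3d-2}/V_r$. By orthogonality, $\sum_{r'\mid r}T(r')$ is therefore
$q^{\deg r}$ times the proportion of $\bv g\in R_{d-2}^n$ for which
$r\mid G(\bv g)$.

Write $r=u^iv^jr_0$ with $r_0$ prime to $uv$, and identify $r_0$ with the monic
polynomial $r_0(t,1)$, which is prime to $t$. Then $r\mid G(\bv g)$ if and only if
\begin{align*}
F(\bv a+t\,\bv g(t,1)+\bv b\,t^d)&\equiv0\pmod{t^{i+1}},\\
F(\bv b+\tau\,\bv g(1,\tau)+\bv a\,\tau^d)&\equiv0\pmod{\tau^{j+1}},\\
F(\bv a+t\,\bv g(t,1)+\bv b\,t^d)&\equiv0\pmod{r_0}.
\end{align*}
These conditions depend respectively on $\bv g(t,1)\bmod t^i$, on
$\bv g(1,\tau)\bmod\tau^j$, and on $\bv g(t,1)\bmod r_0$. The linear map taking
$\bv g$ to these three residues is onto, because its kernel consists of the
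multiples of $r$ and so has codimension $n\deg r$. By \eqref{eq:smooth} and Hensel's
lemma, the first two conditions hold with proportions $q^{-i}$ and $q^{-j}$. The
third holds with proportion $\nu(r_0)/|r_0|$. Hence
\[
\sum_{r'\mid r}T(r')=\nu(r_0)=\sum_{r'\mid r_0}A(r').
\]
By induction on $\deg r$, we find that $T(r)=A(r_0)$ if $i=j=0$, and that $T(r)=0$
otherwise.
\end{proof}

\begin{lemma}\label{lem:series}
The product $\fS$ converges absolutely, and $\fS=1+O(q^{2-n/2})$. Moreover, if $q$
is large enough in terms of $n$, then
\[
\sum_{\substack{\deg r<d\\ t\nmid r}}A(r)=\fS+O\bigl(q^{d(2-n/3)}\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\varpi$, and put $Q=|\varpi|$ and
$\lambda=Q^{1-n}(Q-1)\#X(\mathbb F_Q)$. As in \cite[\S7]{HB}, we separate the
solutions modulo $\varpi^e$ according to whether $\varpi\mid\bv x$. Those with
$\varpi\nmid\bv x$ contribute $\lambda$ to $\nu(\varpi^e)$, by Hensel's lemma.
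Writing $\bv x=\varpi\bv y$ for the others, we obtain
\[
\nu(\varpi^e)=
\begin{cases}
\lambda+Q^{e-n},&1\leq e\leq3,\\
\lambda+Q^{3-n}\nu(\varpi^{e-3}),&e\geq3.
\end{cases}
\]
It follows that
$\sum_{e\geq0}A(\varpi^e)=\lim_e\nu(\varpi^e)=\lambda/(1-Q^{3-n})=\sigma_\varpi$.
It also follows that $|A(\varpi^e)|\leq Q^{e-n}$ for $e=2,3$, and that
$A(\varpi^e)=Q^{3-n}A(\varpi^{e-3})$ for $e\geq4$. For $e=1$, let $\psi_Q$ be a
non-trivial additive character of $\mathbb F_Q$. Lemma~\ref{lem:katz} with $s=0$
gives
\begin{equation}\label{eq:A1}
A(\varpi)=Q^{-n}\sum_{c\in\mathbb F_Q^\times}\ \sum_{\bv x\in\mathbb F_Q^n}
\psi_Q(cF(\bv x))=O(Q^{1-n/2}).
\end{equation}
Therefore
\begin{equation}\label{eq:sigma}
\sigma_\varpi=1+A(\varpi)+O(Q^{3-n})=1+O(Q^{1-n/2}).
\end{equation}
There are at most $q^m$ monic polynomials of degree $m$, so
$\sum_\varpi|\sigma_\varpi-1|\ll q^{2-n/2}$. This proves the first assertion.

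The same estimates give a constant $C=C(n)\geq1$ such that
$|A(\varpi^e)|\leq CQ^{e(1-n/3)}$ for all $e\geq1$. By multiplicativity,
\[
\sum_{\deg r=m}|A(r)|\leq\bigl(Cq^{2-n/3}\bigr)^m.
\]
If $q\geq2C$, then $Cq^{2-n/3}\leq\frac12$. So $\sum_{t\nmid r}A(r)$ converges
absolutely to its Euler product $\fS$, and the terms with $\deg r\geq d$ contribute
$O(q^{d(2-n/3)})$.
\end{proof}

For $q$ large in terms of $n$, the last two lemmas show that
\begin{equation}\label{eq:M}
M(d)=\fS\,q^{\hat\mu}+O\bigl(q^{(\frac{2n}3-1)d-n+1}\bigr).
\end{equation}

\section{Error term}

Sort the minor $\alpha$ according to the integer $e=\lceil s(\alpha)/n\rceil$. By
Lemma~\ref{lem:pointwise}, we have $0\leq e\leq d/2+1$. The number of $\alpha$ with
a given value of $e$ is $O(q^{3d-2e})$. This is trivial for $e=0$, and otherwise it
is Lemma~\ref{lem:average} applied with $e-1$. Hence \eqref{eq:S} yields
\[
|E(d)|\ll q^{1-3d}\sum_{0\leq e\leq d/2+1}q^{3d-2e}\,q^{n(d-1+e)/2}
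\ll q^{(\frac{3n}4-1)d-1},
\]
since the exponent increases with $e$. Together with \eqref{eq:split} and
\eqref{eq:M}, this proves the formula in Theorem~\ref{thm:main} when $q$ is large in
terms of $n$. For the remaining $q$, both $N_{a,b}(d)$ and $\fS q^{\hat\mu}$ are
$O(1)$. The estimate for $\fS$ is part of Lemma~\ref{lem:series}, so the proof of
Theorem~\ref{thm:main} is complete. \qed

\begin{remark}\label{rem:fermat}
We finish by checking that $\fS$ cannot be replaced by $1$. Take
$F=x_1^3+\dots+x_{10}^3$, and let $q$ run through the powers of $7$. Take
$\bv a=(1,-1,0,\dots,0)$ and $\bv b=(1,-1,1,-1,\dots,1,-1)$, so that $b$ is not on
the Hessian. The sums $U(c)=\sum_{x\in k}\psi(cx^3)$ are real. As $x^3+y^3=0$ has
$3q-2$ solutions, we have $\sum_{c\neq0}U(c)^2=2q(q-1)$. By \eqref{eq:A1} and
H\"older's inequality,
\[
A(t-1)=q^{-10}\sum_{c\neq0}U(c)^{10}\geq32(q-1)q^{-5}.
\]
The $q-1$ linear primes $\varpi\neq t$ all have the same value of $A$. Expanding the
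product $\fS$ by means of \eqref{eq:sigma} gives
\[
\fS-1=(q-1)A(t-1)+O(q^{-6})\gg q^{-3}
\]
for large $q$. Here $\hat\mu=7d-9$, so Theorem~\ref{thm:main} shows that
$N_{a,b}(d)-q^{\hat\mu}\gg q^{7d-12}$ for $d\geq23$ and large $q$. The three
exponents in \eqref{eq:E} are
\[
\frac{20d+34}{3},\qquad\frac{41d+52}{6},\qquad\frac{27d+135}{4},
\]
and all of them are less than $7d-12$ when $d\geq184$. For such $d$, the formula
\eqref{eq:printed} cannot hold with a constant independent of $q$.
\end{remark}

\end{document}
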